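# The Farey interval conjecture and the monic integer Chebyshev constant of every subinterval of [0,1]

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Farey Interval Conjecture of Borwein, Pinner and Pritsker, and show that the conjectured value is attained by a polynomial. We then give an exact formula for the monic integer Chebyshev constant of every interval with no integer in its interior. The main tool holds for any compact set: a small monic integer polynomial exists if and only if all common zeros of the small integer polynomials are algebraic integers.

## 1. Introduction

Let $E\subset\mathbb C$ be compact and nonempty. For a nonconstant polynomial $P$, write $\|P\|_E=\max_E|P|$ and $\|P\|_E^*=\|P\|_E^{1/\deg P}$. The *monic integer Chebyshev constant*, or monic integer transfinite diameter, is
$$t_{\rm M}(E)=\inf\{\|P\|_E^*:\ P\in\mathbb Z[x]\text{ monic and nonconstant}\}.$$
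It is invariant under $x\mapsto k\pm x$ for $k\in\mathbb Z$. If $P\in\mathbb Z[x]$ is monic of degree $N$ and $p/q$ is a reduced fraction with $q\ge2$, then $q^NP(p/q)$ is a nonzero integer. Hence
$$|P(p/q)|\ge q^{-N}.\tag{1}$$

A *Farey interval* is an interval $[a/b,c/d]$ with $a,b,c,d\in\mathbb Z$, $b,d\ge1$ and $bc-ad=1$. Borwein, Pinner and Pritsker conjectured that (1) is the only obstruction on such an interval ([BPP, Conjecture 5.1]; see also [B, p. 82]). We use the formulation of Hare and Smyth [HS].

**Farey Interval Conjecture.** If $b,d\ge2$, then $t_{\rm M}([a/b,c/d])=1/\min(b,d)$.

### Previous results

To my knowledge, the best previous results are the following.

* Borwein, Pinner and Pritsker [BPP] verified the conjecture for denominators less than 22. They also proved $t_{\rm M}([0,1/n])=1/n$ for $n\geq 2$, and $t_{\rm M}([0,1])=1/2$.
* Hare and Smyth [HS] proved the conjecture for certain infinite families. They also conjectured a formula for $t_{\rm M}([0,\beta])$ when $\beta\le1$. For $L_+(\frac12)=\sup\{|I|:t_{\rm M}(I)\le\frac12\}$, where $I$ ranges over intervals, they obtained $\sqrt2\le L_+(\frac12)\le1.4715$.
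* Hilmar [H] disproved the conjectured formula for $t_{\rm M}([0,\beta])$, leaving the true value open. For $b_{\max}(m)=\sup\{\beta:t_{\rm M}([0,\beta])=1/m\}$ and $m\ge3$, he proved
$$\frac1m+\frac1{m^2(m-1)}<b_{\max}(m)\le\frac{4m}{(2m-1)^2}.\tag{2}$$
He also gave numerical lower bounds for $m\le8$, such as $b_{\max}(3)\ge0.465$.

For the nonmonic constant, Qu and Yang [QY] recently gave a description as the essential minimum of a height and proved a conjecture of Montgomery. We do not use that work.

### New results

**Theorem 1.** *The Farey Interval Conjecture is true. Moreover, on each Farey interval with $b,d\geq2$, some monic $P\in\mathbb Z[x]$ satisfies $\|P\|^*=1/\min(b,d)$.*

Call a nonconstant $P\in\mathbb Z[x]$, not necessarily monic, *$t$-small* if $\|P\|^*_E<t$. Let $J_t(E)\subset\mathbb C$ be the set of common zeros of all $t$-small polynomials. If there are no $t$-small polynomials, then $J_t(E)=\mathbb C$.

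**Theorem 2.** *For every nonempty compact $E\subset\mathbb C$ and every $t>0$, we have $t_{\rm M}(E)<t$ if and only if $J_t(E)$ contains only algebraic integers.*

In particular, $t_{\rm M}(E)\le\max(\|P\|_E^*,\|Q\|_E^*)$ for any two nonconstant integer polynomials $P,Q$ with no common zero.

Now let $I=[\alpha,\beta]$, with $\alpha<\beta$, have no integer in its interior. After a translation, $I\subset[0,1]$. There is a Farey interval with
$$\frac{a+c}{b+d}\in I\subset\Big[\frac ab,\frac cd\Big]\subset[0,1].\tag{3}$$
To find it, start from $[0/1,1/1]$. As long as the mediant $(a+c)/(b+d)$ is not in $I$, split the current interval at the mediant and keep the part containing $I$. The process stops, because otherwise the lengths $1/(bd)$ would tend to zero.

If $b=d=1$, then (1) and the polynomial $x(x-1)$ give $t_{\rm M}(I)=1/2$. Up to the reflection $x\mapsto1-x$, the next theorem covers all other cases. Put $\Lambda(z)=\log\frac{1+z}{1-z}$.

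**Theorem 3.** *Let $I=[\alpha,\beta]$ satisfy (3).*

*(i) If $b,d\ge2$, then*
$$t_{\rm M}(I)=\max\Big\{\frac1{b+d},\ \frac{\rho(a/b)}b,\ \frac{\rho(c/d)}d\Big\},\qquad\text{where}\quad \rho(x)=\frac{\beta-\alpha}{\big(\sqrt{|x-\alpha|}+\sqrt{|x-\beta|}\big)^2}.$$

*(ii) Suppose $[a/b,c/d]=[0,1/n]$ with $n\ge2$. For $0<\lambda<1$, put*
$$\sigma=\max\big(\lambda,\sqrt{\alpha/\beta}\big),\qquad \xi=\sqrt{\frac{1-n\beta}{1-n\beta\sigma^2}},$$
$$A(\lambda)=\Lambda(\sigma)-\lambda\log\frac{4\beta\sigma^2}{1-\sigma^2},\qquad B(\lambda)=\log n+\Lambda(\xi)-\lambda\Lambda(\sigma\xi).$$
*Then*
$$-\log t_{\rm M}(I)=\min\Big\{\log(n+1),\ \sup_{0<\lambda<1}\min\big(A(\lambda),B(\lambda)\big)\Big\}.$$

For example, part (i) with the Farey interval $[1/3,2/5]$ gives
$$t_{\rm M}([0.34,0.39])=\frac{19-2\sqrt{34}}{45}.$$

Taking $\alpha=0$ determines $t_{\rm M}([0,\beta])$ for all $\beta\le1$, and hence $b_{\max}(m)$ for all $m\ge3$. In Section 6 we deduce that
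$$1/b_{\max}(m)=m-1+\varepsilon_0+o(1)$$
for an explicit constant $\varepsilon_0\approx0.0287$. The bounds (2) are compatible with any constant in $[0,1]$. We also obtain $b_{\max}(3)\ge0.478$ and $L_+(\frac12)>1.425$.

We do not give a formula for general intervals with an integer in their interior, and we do not settle the Maximal Obstruction or Critical Polynomial Conjectures of [HS].

### Origin of the method

The starting point is Campbell's proof [C] of Pinch's conjecture on $a$-convexity. It combines two ideas.

1. Locate the common zeros of all integer polynomials of small norm, using Ferguson's theorem [F]. Then merge finitely many such polynomials by adding high powers of them.
2. Work with Pinch's expansions $\sum c_kx^k(1-x)^{N-k}$, whose integer coefficients are bounded by $\binom Nk$ [Pi].

Theorem 1 comes from moving the second idea to a Farey interval. Theorem 2 is a version of the first idea at the scale $t^{\deg P}$ that also controls the leading coefficient. Theorem 3 uses both.

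Three other ingredients have precedents. Step 3 in Section 3 is an elementary variant, allowing common zeros, of the Zhang–Moriwaki theorem on bases of small sections [Z, M]. Triangular rounding goes back to Kakeya and Fekete. The potential theory in Section 5 is that of Lorentz's incomplete polynomials (see [ST]), which was applied to the nonmonic problem in [BE, Pr].

## 2. Proof of the Farey Interval Conjecture

**Lemma 4.** *Let $p,q$ be coprime integers with $1\le|p|<|q|$, and let $N\ge0$. Every integer $w$ can be written as*
$$w=\sum_{k=0}^Nc_kp^kq^{N-k},\qquad c_k\in\mathbb Z,\quad |c_k|\le q^2+|w|\,|q|^{-N}.$$

*Proof.* We first find a representation with $0\le c_k<|q|$ for all $k\ge1$. For $N=0$, take $c_0=w$. For $N\ge1$, choose $c_N$ in this range with $c_Np^N\equiv w\pmod q$, and apply induction to $(w-c_Np^N)/q$.

Dividing the representation by $q^N$ gives
$$|c_0|\le|w||q|^{-N}+|q|\sum_{k\ge1}|p/q|^k\le|w||q|^{-N}+q^2.\qquad\square$$

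For a Farey interval $[a/b,c/d]$, put
$$u=bx-a,\qquad v=c-dx.$$
Both are nonnegative on the interval, and
$$du+bv=1.\tag{4}$$

*Proof of Theorem 1.* The integers $b,d\geq 2$ are coprime, hence distinct. After a reflection we may assume $b<d$. By (1), $t_{\rm M}\ge1/b$.

Let $p=b$ and $q=-d$ be the leading coefficients of $u$ and $v$. Choose $N\ge d^2+d$ divisible by $\varphi(b)\varphi(d)$, where $\varphi$ is Euler's function. By Euler's theorem,
$$w=\frac{1-p^N-q^N}{pq}$$
is an integer. Also $|w|\le2d^N/(bd)\le d^{N-1}$. Lemma 4, applied with $N-2$ in place of $N$, gives integers $c_1,\dots,c_{N-1}$ with
$$w=\sum_{k=1}^{N-1}c_kp^{k-1}q^{N-1-k},\qquad|c_k|\le d^2+d\le N\le\binom Nk.$$

Set $c_0=c_N=1$ and $P=\sum_{k=0}^Nc_ku^kv^{N-k}$. The coefficient of $x^N$ in $P$ is $p^N+q^N+pqw=1$, so $P$ is monic of degree $N$. On the interval, (4) gives $b(u+v)\le1$. Therefore
$$|P|\le\sum_{k=0}^N\binom Nku^kv^{N-k}=(u+v)^N\le b^{-N}.\qquad\square$$

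## 3. Proof of Theorem 2

Fix $E$ and $t$, and write "small" for "$t$-small". Powers of small polynomials are small.

If $t_{\rm M}(E)<t$, then a small monic polynomial exists. Its zeros are algebraic integers and include $J_t(E)$.

Conversely, suppose $J_t(E)$ contains only algebraic integers. We construct a small monic polynomial.

**Step 1.** *There are small $P,Q$ of equal degree whose common zeros are algebraic integers.*

Since $J_t(E)\ne\mathbb C$, there is a small polynomial $P_1$. For each zero of $P_1$ that is not an algebraic integer, choose a small polynomial that does not vanish there. We obtain small $P_1,\dots,P_r$ whose common zeros are algebraic integers. Allowing repetitions, we may assume $r\ge2$. After taking powers, all have the same degree $D_0$.

Consider
$$Q=\sum_{i=2}^rj^iP_i^N.$$
The coefficient of $x^{ND_0}$ in $Q$ is a nonzero polynomial in $j$ of degree at most $r$. So is $Q(z)$, for each zero $z$ of $P_1$ that is not an algebraic integer. Hence, for each $N$, some positive integer $j\le r(D_0+1)+1$ makes all these quantities nonzero.

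The bound on $j$ does not depend on $N$, and $\max_i\|P_i\|_E<t^{D_0}$. So $Q$ is small for large $N$. Take $P=P_1^N$.

**Step 2.** *If $S,T$ are small, there is a small polynomial with positive leading coefficient, every prime factor of which divides the leading coefficients of both $S$ and $T$.*

After taking powers, changing signs and possibly swapping, $S$ and $T$ have the same degree $D_1$. Their leading coefficients are $gp$ and $gq$, where $g\geq1$ and $1\le p\le q$ are coprime. If $p=q$, take $S$.

Otherwise Lemma 4 gives $1=\sum_k c_kp^kq^{N-k}$ with $|c_k|\le q^2+1$. The polynomial $\sum_k c_kS^kT^{N-k}$ has degree $ND_1$ and leading coefficient $g^N$. Its norm is at most
$$(N+1)(q^2+1)\max(\|S\|_E,\|T\|_E)^N,$$
so it is small for large $N$.

**Step 3.** Let $P,Q$ be as in Step 1, of degree $D$. Let $g$ be the greatest common divisor of their leading coefficients. If $g=1$, Step 2 finishes the proof, so assume $g>1$.

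Let $G$ be the monic gcd of $P$ and $Q$ in $\mathbb Q[x]$. Its zeros are algebraic integers, so $G\in\mathbb Z[x]$. Thus $P=GF_1$ and $Q=GF_2$, where $F_1,F_2\in\mathbb Z[x]$ have the same degree $k$ and no common zero. If $k=0$, then $G$ is small and monic. Assume $k\ge1$.

For $N\ge2$, the $kN$ polynomials
$$B_{ij}=x^jF_1^iF_2^{N-1-i}\qquad(0\le i<N,\ 0\le j<k)$$
form a basis of the rational polynomials of degree less than $kN$. Indeed, in a relation $\sum_iR_iF_1^iF_2^{N-1-i}=0$ with $\deg R_i<k$, the first nonzero $R_i$ would be divisible by $F_1$, which is impossible.

Write $x^{kN-1}=\sum s_{ij}B_{ij}$ with $s_{ij}\in\mathbb Q$, and put
$$H=x^{kN-1}-\sum\lfloor s_{ij}\rfloor B_{ij}=\sum\big(s_{ij}-\lfloor s_{ij}\rfloor\big)B_{ij}.$$
The coefficient of $x^{kN-1}$ in each $B_{ij}$ is divisible by $g$. So the first expression shows that $H\in\mathbb Z[x]$ has degree $kN-1$ and leading coefficient congruent to $1$ modulo $g$. The second expression gives
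$$\|G^{N-1}H\|_E\le CN\max(\|P\|_E,\|Q\|_E)^{N-1},\qquad C=\sum_{j<k}\|x^j\|_E.$$

The polynomial $G^{N-1}H$ has degree $(N-1)D+k-1$, so it is small for large $N$. No prime divides the leading coefficients of all three small polynomials $P$, $Q$ and $G^{N-1}H$. Two applications of Step 2 now give a small monic polynomial. $\square$

## 4. From real polynomials to integer polynomials

Assume (3), and keep the notation $u,v$. The polynomials $u^jv^{m-j}$, for $0\le j\le m$, form a basis of the real polynomials of degree at most $m$. If $R=\sum_j r_ju^jv^{m-j}$, then
$$r_0=b^mR(a/b),\qquad r_m=d^mR(c/d).\tag{5}$$

The next proposition shows that, down to the level $1/(b+d)$, only the sizes of the two extreme coefficients matter.

**Proposition 5.** *Let $1/(b+d)\le t<1$, $m\ge1$ and $0\le k\le m$. Suppose that a real polynomial $R=\sum_{j=k}^mr_ju^jv^{m-j}$ satisfies*
$$|r_k|\ge1,\qquad|r_m|\ge1,\qquad\|R\|_I\le t^m.$$
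*If $k=0$ or $b=1$, then $t_{\rm M}(I)\le t$.*

*Proof.* Replacing $R$ by $R^{b+d}$, we may assume that $\ell=md/(b+d)$ is an integer. Note that $0<\ell<m$. By (4) and the weighted AM–GM inequality, $(u^dv^b)^{1/(b+d)}\le1/(b+d)$ on $I$. So $W=u^\ell v^{m-\ell}$ satisfies $\|W\|_I\le t^m$.

Put $k'=\min(k,\ell)$ and fix $N\geq1$. Let
$$e_s=u^{N\ell+s}v^{N(m-\ell)-s},\qquad -N(\ell-k')\le s\le N(m-\ell).$$
Consider the list that begins with $W^N=e_0$ and continues with
$$U_{ij}=R^iW^{N-1-i}u^jv^{m-j}\qquad(0\le i<N,\ \ k'\le j\le m,\ \ j\ne\ell).$$
Order the $U_{ij}$ first by increasing $i$ and then by increasing $|j-\ell|$, breaking ties arbitrarily. Since $0\le u,v\le1$ on $I$, every member of the list has norm at most $t^{m(N-1)}$.

We claim that the list is triangular with respect to the $e_s$. The polynomial $U_{ij}$ involves only those $e_s$ with
$$i(k-\ell)+(j-\ell)\ \le\ s\ \le\ i(m-\ell)+(j-\ell).$$
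The coefficients at the lower and upper ends are $r_k^i$ and $r_m^i$. Define the *pivot* of $U_{ij}$ to be the upper end if $j>\ell$, and the lower end if $j<\ell$. The second case occurs only when $k'=k$. Give $W^N$ the pivot $0$.

Along the list, the positive pivots appear in the order $1,2,\dots,N(m-\ell)$. The negative pivots appear in the order $-1,-2,\dots,-N(\ell-k')$.

* If $j>\ell$, every other index in $U_{ij}$ is less than its pivot and greater than $-i(\ell-k')$.
* If $j<\ell$, every other index in $U_{ij}$ is greater than its pivot and less than $i(m-\ell)$.

In both cases the other indices are pivots of earlier members. This proves the claim, and all pivot coefficients have modulus at least 1.

Every real number is within distance 1 of an odd integer. Working from the last member of the list to the first, we can therefore choose multipliers in $[-1,1]$ so that the resulting linear combination $F=\sum_sf_se_s$ has every $f_s$ an odd integer. Then $F\in\mathbb Z[x]$ is nonzero, and
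$$\|F\|_I\le(Nm+1)\,t^{m(N-1)}.$$

Let $t<t'<1$. For large $N$ we have $\|F\|_I<t'^{\,Nm}<1$. Hence $F$ is nonconstant, and it is $t'$-small because $\deg F\le Nm$.

The polynomial $W$ is also $t'$-small, and its only zeros are $a/b$ and $c/d$. By (5), $F(c/d)\ne0$. If $k=0$, then also $F(a/b)\ne0$. If $b=1$, then $a/b$ is an integer. In either case $J_{t'}(I)\subset\mathbb Z$, and Theorem 2 gives $t_{\rm M}(I)<t'$. Let $t'$ decrease to $t$. $\square$

*Proof of Theorem 3(i).* Let $t_0\le1/2$ be the stated maximum. Let $T_m$ be the Chebyshev polynomial of degree $m$ for $I$, normalized so that $\|T_m\|_I=1$. For real $x\notin(\alpha,\beta)$ and real $P$ of degree at most $m$, we have the classical relations
$$|T_m(x)|=\tfrac12\big(\rho(x)^{-m}+\rho(x)^m\big),\qquad|P(x)|\le\|P\|_I\,\rho(x)^{-m}.$$

Apply (1) at the mediant, which lies in $I$. Apply it also at $a/b$ and $c/d$, together with the second relation, as in [H]. This gives $t_{\rm M}(I)\ge t_0$.

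For the reverse inequality, take $R=2t_0^mT_m$ with $m\ge2$. By (5) and the first relation, $|r_0|\geq1$ and $|r_m|\ge1$. Proposition 5 gives $t_{\rm M}(I)\le2^{1/m}t_0$. Let $m\to\infty$. $\square$

## 5. Proof of Theorem 3(ii)

Here $u=x$ and $v=1-nx$. The new feature is that a monic polynomial may vanish at $0$. The parameter $\lambda$ is the proportion of its zeros that lie there.

Whenever $\sigma=\lambda$, we have
$$A(\lambda)=(1+\lambda)\log(1+\lambda)-(1-\lambda)\log(1-\lambda)-\lambda\log(4\beta\lambda^2).\tag{6}$$

Suppose first that $\beta=1/n$. Then $t_{\rm M}(I)=1/n$, by (1) and the polynomial $x$. The formula agrees, because $B\equiv\log n$ and $A(\lambda)\to\log n$ as $\lambda\to1$. From now on assume $\beta<1/n$.

**Lemma 6.** *Let $\lambda\in(0,1)$ be rational. Let $m$ range over the positive integers for which $k=\lambda m$ is an integer.*

*(a) Every polynomial $R=x^k\widetilde R$ of degree $m$ satisfies*
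$$|\widetilde R(0)|\le\|R\|_I\,e^{mA(\lambda)},\qquad n^m|R(1/n)|\le\|R\|_I\,e^{mB(\lambda)}.$$

*(b) There are real polynomials $R_m=x^k\widetilde R_m$ of degree $m$ such that, as $m\to\infty$,*
$$\|R_m\|_I\le e^{o(m)},\qquad|\widetilde R_m(0)|=e^{mA(\lambda)+o(m)},\qquad n^m|R_m(1/n)|=e^{mB(\lambda)+o(m)}.$$

*Proof.* Put $\gamma=\sigma^2\beta=\max(\alpha,\lambda^2\beta)$ and $K=[\gamma,\beta]\subset I$. The function
$$\zeta(x)=\sqrt{\frac{x-\gamma}{x-\beta}}$$
maps $\Omega=\widehat{\mathbb C}\setminus K$ conformally onto the right half-plane. It satisfies $\zeta(\infty)=1$, $\zeta(0)=\sigma$ and $\zeta(1/n)=1/\xi$. The Green functions of $\Omega$ with poles at $\infty$ and $0$ are therefore
$$g_\infty=\log\Big|\frac{\zeta+1}{\zeta-1}\Big|,\qquad g_0=\log\Big|\frac{\zeta+\sigma}{\zeta-\sigma}\Big|.$$
Both extend continuously by zero to $K$. Put $V=g_\infty-\lambda g_0$, with $V(0)=-\infty$. Using
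$$\zeta^2-\sigma^2=-\frac{(1-\sigma^2)x}{\beta-x},$$
we find
$$\lim_{x\to0}\big(V(x)-\lambda\log|x|\big)=A(\lambda),\qquad V(1/n)+\log n=B(\lambda).\tag{7}$$

(a) The function $\log|R|-mV$ is subharmonic on $\Omega$, since the logarithmic poles at $0$ and $\infty$ cancel. Its boundary values are at most $\log\|R\|_I$. The maximum principle and (7) give (a).

(b) First, $V\le0$ on $I$. This is clear on $K$ and at $0$. If $I$ contains any other point $x$, then $\sigma=\lambda$ and $0<\zeta(x)<\lambda$. In that case
$$V(x)=\Lambda(\zeta)-\lambda\Lambda(\zeta/\lambda)\le0,$$
because $\Lambda$ is convex on $[0,1)$ and $\Lambda(0)=0$.

Next, let $\omega_\infty$ and $\omega_0$ be the harmonic measures of $\Omega$ at $\infty$ and $0$. They are the images under $\zeta^{-1}$ of the Poisson measures
$$\frac{dy}{\pi(1+y^2)}\qquad\text{and}\qquad\frac{\sigma\,dy}{\pi(\sigma^2+y^2)}$$
on the imaginary axis. Since $\lambda\le\sigma<1$,
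$$\frac{\lambda\sigma}{\sigma^2+y^2}\le\frac{\sigma^2}{\sigma^2+y^2}\le\frac1{1+y^2}.$$
Thus $\mu=\omega_\infty-\lambda\omega_0$ is a positive measure on $K$ of mass $1-\lambda$.

We use the standard representation of Green functions [ST, §II.4]. Up to additive constants, $g_\infty(x)$ equals $\int\log|x-y|\,d\omega_\infty(y)$, and $g_0(x)$ equals $\int\log|x-y|\,d\omega_0(y)-\log|x|$. So for some constant $\kappa$,
$$V(x)=\kappa+\lambda\log|x|+\int\log|x-y|\,d\mu(y)\qquad(x\in\mathbb C).$$

Choose points $y_{m,1},\dots,y_{m,m-k}\in K$ with $\frac1m\sum_i\delta_{y_{m,i}}\to\mu$ weakly. Put
$$R_m(x)=e^{\kappa m}x^k\prod_i(x-y_{m,i}).$$
As $0$ and $1/n$ lie outside $K$, weak convergence and (7) give the two equalities in (b).

For the norm bound, let $x_m\in I$ maximize $|R_m|$, and consider any subsequence along which $x_m\to x_*$. Bound each $\log|\cdot|$ above by the continuous function $\log\max(|\cdot|,\delta)$. Let $m\to\infty$ and then $\delta\to0$. This gives
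$$\limsup\tfrac1m\log|R_m(x_m)|\le V(x_*)\le0.$$
Since $I$ is compact, the norm bound follows. $\square$

Let $h_0$ denote the right side of the formula in Theorem 3(ii).

**Lower bound for $t_{\rm M}$.** Let $P\in\mathbb Z[x]$ be monic and nonconstant. Since $1/(n+1)\in I$, (1) gives $\|P\|_I^*\ge1/(n+1)$.

The monic polynomial $R=x(x-1)P^j$ has degree $m=j\deg P+2$ and vanishes at $0$ to some order $k$ with $0<k<m$. We have $|\widetilde R(0)|\ge1$ by integrality, and $n^m|R(1/n)|\ge1$ by (1). Lemma 6(a), with $\lambda=k/m$, gives
$$\|P\|_I^j\ge\|R\|_I\ge\exp\Big(-m\sup_\lambda\min(A,B)\Big).$$
Take $m$-th roots and let $j\to\infty$. The two bounds together give $t_{\rm M}(I)\ge e^{-h_0}$. In particular $h_0>0$, since $t_{\rm M}(I)\le\beta<1$.

**Upper bound for $t_{\rm M}$.** Let $0<h<h_0$. Since $A$ and $B$ are continuous, there are a rational $\lambda$ and a real $h'$ with
$$h<h'<\min(A(\lambda),B(\lambda)).$$
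Take $R=e^{-h'm}R_m$, with $R_m$ from Lemma 6(b). For large $m$ we have $\|R\|_I\le e^{-hm}$. Moreover, in the expansion $R=\sum_{j=k}^mr_ju^jv^{m-j}$, both $r_k=\widetilde R(0)$ and $r_m=n^mR(1/n)$ have modulus at least 1.

Since $1/(n+1)<e^{-h}<1$ and $b=1$, Proposition 5 gives $t_{\rm M}(I)\le e^{-h}$. Let $h$ increase to $h_0$. This completes the proof of Theorem 3. $\square$

## 6. Consequences for the intervals $[0,\beta]$

Let $\alpha=0$, so that $\sigma=\lambda$ and (6) holds. For $n\geq2$ and $1/(n+1)\le\beta\le1/n$, Theorem 3 gives
$$t_{\rm M}([0,\beta])=\frac1{n+1}\iff\sup_{0<\lambda<1}\min\big(A(\lambda),B(\lambda)\big)\ge\log(n+1).\tag{8}$$
This determines $b_{\max}(n+1)$.

**Corollary 7.** *We have $b_{\max}(3)\ge0.478$ and $L_+(\frac12)>1.425$.*

*Proof.* For $n=2$, $\beta=0.478$ and $\lambda=0.29$, direct evaluation gives $A>1.101$ and $B>1.100$. Both exceed $\log3=1.0986\ldots$, so (8) gives the first claim.

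For $n=15$, $\beta=1/15.06$ and $\lambda=0.78$, both $A$ and $B$ exceed $2.78>\log16$. So $t_{\rm M}([0,\beta])=1/16$. Since $\sqrt\beta>1/4$, the monic quartic $x^2(x-1)^2$ maps the interval with centre $1/2$ and length $(1+4\sqrt\beta)^{1/2}>1.425$ into $[0,\beta]$. Composing with this quartic shows that the interval has $t_{\rm M}\le(1/16)^{1/4}=1/2$. $\square$

For $0\le\varepsilon\le1$ and $2\le\theta\le6$, define
$$A_\infty(\varepsilon,\theta)=\varepsilon+\theta\Big(1-\log\frac\theta2\Big),\qquad B_\infty(\varepsilon,\theta)=\theta\,\Lambda\Big(\sqrt{\frac{\varepsilon}{\varepsilon+2\theta}}\Big)+\sqrt{\varepsilon(\varepsilon+2\theta)},$$
and let $\Phi(\varepsilon)=\max_{2\le\theta\le6}\min(A_\infty,B_\infty)$.

Both $A_\infty$ and $B_\infty$ are continuous and strictly increasing in $\varepsilon$, so $\Phi$ is too. Also $\Phi(0)\le0$, and taking $\theta=2$ shows $\Phi(1)>1$. Let $\varepsilon_0$ be the unique solution of $\Phi(\varepsilon_0)=1$. Numerically, $\varepsilon_0\approx0.0287$, with $\theta\approx4.348$.

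**Corollary 8.** *As $n\to\infty$, we have $1/b_{\max}(n+1)=n+\varepsilon_0+o(1)$.*

*Proof.* Put $\beta=1/(n+\varepsilon)$ and $\lambda=1-\theta/n$. Then $\xi^2=\varepsilon/(\varepsilon+2\theta-\theta^2/n)$. Taylor expansion gives
$$n(A-\log n)\to A_\infty,\qquad n(B-\log n)\to B_\infty,$$
uniformly for $(\varepsilon,\theta)\in[0,1]\times[2,6]$. Also $n(\log(n+1)-\log n)\to1$.

We check that for large $n$ it suffices to consider $\theta\in[2,6]$ in (8). Differentiation gives
$$A'(\lambda)=\log\frac{1-\lambda^2}{4\beta\lambda^2},\qquad B'(\lambda)=-\Lambda(\lambda\xi).$$
So $A$ is concave and $B$ is nonincreasing in $\lambda$. Moreover, $A_\infty(\varepsilon,2)\ge2$ and $A_\infty(\varepsilon,6)\le7-6\log3<\frac12$. For large $n$ this has two consequences.

* By concavity, $n(A-\log n)<\frac12$ whenever $\theta\ge6$. These values of $\theta$ play no role in (8).
* Any $\theta<2$ may be replaced by $\theta=2$, where $A>\log(n+1)$ and $B$ is no smaller.

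Hence, for fixed $\varepsilon\in[0,1]$ and large $n$, the condition in (8) holds if $\varepsilon>\varepsilon_0$ and fails if $\varepsilon<\varepsilon_0$. Since $t_{\rm M}([0,\beta])$ is nondecreasing in $\beta$, the result follows. $\square$
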